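\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\width}{\mathrm{width}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Two-Line Centers in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-line center of $n$ points in the plane is a pair of lines for which the largest distance from a point to the nearer line is as small as possible. We compute one in $O(n^2)$ expected time, both when the angle between the lines is prescribed and when the lines are unconstrained. The previous bounds were $O(n^2\alpha(n)\log n)$, due to Ahn and Bae in 2024, and $O(n^2\log^2 n)$, due to Jaromczyk and Kowaluk in 1995. For a prescribed angle, we show that the exponent~$2$ is best possible under the $k$-AP Hypothesis, already for parallel lines. We also show that the unconstrained problem is at least as hard as 3SUM.
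\end{abstract}

\section{Introduction}

In the \emph{two-line center problem}, a set $P$ of $n$ points in the plane is to be covered by two strips so that the wider one is as narrow as possible. Agarwal and Sharir~\cite{AS} solved it in $O(n^2\log^5 n)$ time. In 1995, Jaromczyk and Kowaluk~\cite{JK} reduced this to $O(n^2\log^2 n)$, which has been the record since. Glozman et al.~\cite{GKS} showed that a decision algorithm with running time $D$ yields an optimization algorithm with running time $O(n^2\log n+D\log n)$.

Ahn and Bae~\cite{AB} studied three constrained variants. They obtained $O(n\log n)$ time for two fixed orientations, $O(n\log^3 n)$ time for one fixed orientation, and $O(n^2\alpha(n)\log n)$ time for a fixed angle $\beta$ between the lines, where $\alpha$ is the inverse Ackermann function. Chung et al.~\cite{CMS} have since solved the second variant in optimal $O(n\log n)$ time. For the third, better bounds were known at two angles only: $O(n^2)$ for $\beta=0$~\cite{Bae} and $O(n^2\log n)$ for $\beta=\pi/2$~\cite{ABY}.

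This paper treats the third variant and the unconstrained problem. Our results are as follows.
\begin{enumerate}[(1)]
\item \textit{(Fixed angle of intersection)} For any given $\beta\in[0,\pi/2]$, we solve the problem in $O(n^2)$ expected time, with a constant independent of $\beta$. We show that an optimal solution either has both strips flanking $P$ from outside, or fits one of $O(1)$ coordinate frames. In a frame, all that matters about the points missed by one strip is encoded by four indices into sorted lists.
\item \textit{(Arbitrary orientations)} The same structure solves the unconstrained problem in $O(n^2)$ expected time, and in $O(n^2\log n)$ time deterministically.
\item \textit{(Lower bounds)} Under the $k$-AP Hypothesis, the fixed-angle problem has no $O(n^{2-\delta})$-time algorithm for any $\delta>0$. This holds for $\beta=0$ and for all $\beta\le n^{-11}$. The unconstrained problem is 3SUM-hard.
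\end{enumerate}
Thus, conditionally, the exponent of the fixed-angle problem with $\beta$ as part of the input is exactly~$2$. Two questions stay open. We prove no lower bound for a constant angle $\beta>0$. Also, 3SUM now has truly subquadratic algorithms~\cite{AV}, so our reduction does not show that the exponent~$2$ is optimal for the unconstrained problem. It shows that beating $O(n^{1.921})$ there would improve the best bound we know for integer 3SUM~\cite{S192}.

\paragraph{Related work.}
Approximation algorithms for two line centers appear in~\cite{APV,CMS}. They start by guessing an anchor pair from a list of constant size, and our frames play a comparable role for exact solutions. Aronov and Dulieu~\cite{AD} cover points by a V-shape of minimum width in $O(n^2\log n)$ time.

We borrow several ideas. Rotating a strip about a pivot point comes from~\cite{AB}. Splitting sorted lists into prefixes and suffixes is familiar from~\cite{AB} and from the two-center problem~\cite{Epp}. We optimize by examining subproblems in random order, as in Chan~\cite{Chan}, together with parametric search~\cite{Meg}. Walls with holes were used in reductions by Gajentaan and Overmars~\cite{GO}, and Fischer~\cite{Fis} observed that $k$ such walls encode arithmetic progressions.

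\paragraph{Preliminaries.}
We use the real RAM, in which algebraic problems of constant size take $O(1)$ time. The points of $P$ are distinct and not all collinear, the collinear case being trivial. No other general position is assumed.

Let $u(\theta)=(\cos\theta,\sin\theta)$. For a point set $S$, let $h_S(u)=\max_{q\in S}\ip qu$, with $h_\emptyset=-\infty$. A \emph{strip} of width $w$ with unit \emph{normal} $u$ is a set $\sigma=\{z\mid c\le\ip zu\le c+w\}$. Its complement consists of the half-planes $\sigma^+=\{z\mid\ip zu>c+w\}$ and $\sigma^-=\{z\mid\ip zu<c\}$. We write $\width(S)$ for the least width of a strip containing $S$.

A \emph{two-strip} of width $w$ is a pair of strips of width $w$ whose union contains $P$. In the fixed-angle problem, the normals must be $u(\theta)$ and $u(\theta+\beta)$ for some $\theta$. In either problem, $w^*$ denotes the least width of a two-strip, so $w^*\le\width(P)$.

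The dual of a point $q$ is the curve $\gamma_q(\theta)=\ip q{u(\theta)}$ on the cylinder of pairs $(\theta,c)$. The arrangement $\arr$ of the $n$ dual curves is combinatorially two copies of the usual dual line arrangement. It can be built in $O(n^2)$ time, also after adding $O(n)$ vertical lines $\theta=\mathrm{const}$~\cite{EOS}.

\section{Outer strips and frames}

This section collects the structure and the tools common to both algorithms.

\subsection{A constant number of frames}

A strip $\sigma$ is \emph{outer} if $\sigma^+$ or $\sigma^-$ contains no point of $P$. A two-strip is \emph{outer} if both of its strips are. A \emph{frame} is an ordered pair $(\bx,\by)$ of linearly independent vectors. Let $C(\bx,\by)$ be the open cone of their positive combinations. A pair of normals $(u,v)$ \emph{fits} the frame if $u\in C(\bx,\by)$ and $v\in C(\bx,-\by)$.

\begin{lemma}\label{lem:frames}
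In $O(n\log n)$ time one can compute $O(1)$ frames with the following property. For either problem, if an optimal two-strip $(\sigma_1,\sigma_2)$ is not outer, then its normals $(u,v)$, with any choice of signs, fit one of the frames.
\end{lemma}
\begin{proof}
Define a norm by $\|f\|=\max_{p,q\in P}\ip{p-q}f$. It satisfies $\|f\|\ge|f|\,\width(P)$, where $|f|$ is the Euclidean length. Its unit circle $\Gamma$ bounds the polar of $\conv(P)-\conv(P)$, so it is a polygon computable in $O(n\log n)$ time. The unit circle of a planar norm has length at most $8$ in that norm (Go\l\k{a}b's theorem; see~\cite{Tho}). Place $64$ equally spaced marks on $\Gamma$, and take as frames all ordered pairs of linearly independent marks.

Put $f_1=u/\|u\|$ and $f_2=v/\|v\|$. We claim that $\|f_1-f_2\|>1/8$ for every choice of signs. Suppose not, and assume by symmetry that $\sigma_2$ is not outer. Pick $e\in P\cap\sigma_2^+$ and $e'\in P\cap\sigma_2^-$. Both lie in $\sigma_1$. Each $p\in P\cap\sigma_2$ has $\ip{p-e}{f_2}<0$ and $\ip{e'-p}{f_2}<0$, and therefore
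\[ \ip{e'}{f_1}-\tfrac18\le\ip p{f_1}\le\ip e{f_1}+\tfrac18 .\]
The values of $f_1$ on $\sigma_1$ fill an interval of length $w^*|f_1|$, while its values on $P$ span an interval of length~$1$. Hence $w^*|f_1|\ge3/4$. Moreover, $w^*|f_1-f_2|\le\width(P)\,|f_1-f_2|\le1/8$, so $w^*|f_2|\ge5/8$.

Let $m_1$ be the minimum of $f_1$ on $P$, and $m_2$ the maximum of $f_2$ on $P$. Consider the strips
\[ \{z\mid m_1\le\ip z{f_1}\le m_1+\tfrac58\}\quad\text{and}\quad\{z\mid m_2-\tfrac12\le\ip z{f_2}\le m_2\}.\]
If $p\in P$ is outside the first, then $\ip{q-p}{f_2}\le\ip{q-p}{f_1}+\frac18<\frac12$ for all $q\in P$, so $p$ is in the second. The two strips have the orientations of $\sigma_1$ and $\sigma_2$, and their widths are at most $5w^*/6$ and $4w^*/5$. Since $w^*|f_1|\ge3/4$ implies $w^*>0$, this contradicts optimality and proves the claim.

By the claim, the short open arc of $\Gamma$ between $f_2$ and $f_1$ contains a mark $\bx$, and the one between $f_1$ and $-f_2$ contains a mark $\by$. Then $(u,v)$ fits $(\bx,\by)$.
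\end{proof}

\subsection{Four indices}

Fix a frame $(\bx,\by)$ and set
\[ g_{++}=\by,\qquad g_{+-}=\bx,\qquad g_{-+}=-\bx,\qquad g_{--}=-\by .\]
If $(u,v)$ fits the frame, then $\bx\in C(u,v)$ and $\by\in C(u,-v)$. Hence
\begin{equation}\label{eq:cone}
 g_{st}\in C(su,-tv)\qquad\text{for all }s,t\in\{+,-\}.
\end{equation}
For each $(s,t)$, sort $P$ by decreasing $\ip{\cdot}{g_{st}}$, breaking ties arbitrarily. Let $P_{st}(i)$ be the \emph{prefix} formed by the first $i$ points. The \emph{index} $i_{st}$ of a strip $\sigma$ is the least $i\ge0$ with $P\cap\sigma^s\subseteq P_{st}(i)$. Define
\[ Q^t=P_{+t}(i_{+t})\cup P_{-t}(i_{-t})\qquad\text{and}\qquad \omega(\sigma,v)=h_{Q^+}(v)+h_{Q^-}(-v).\]
Thus $\omega(\sigma,v)$ depends on $\sigma$ only through its four indices.

\begin{lemma}\label{lem:indices}
Let $\sigma$ be a strip with normal $u$, and let $v$ be a unit vector.
\begin{enumerate}[(i)]
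\item $P\setminus\sigma$ lies in $\{z\mid -h_{Q^-}(-v)\le\ip zv\le h_{Q^+}(v)\}$. This is a strip of width $\omega(\sigma,v)$ unless $P\subset\sigma$, in which case $\omega(\sigma,v)=-\infty$.
\item If $(u,v)$ fits the frame and a strip $\sigma'$ of width $w$ with normal $v$ contains $P\setminus\sigma$, then $\omega(\sigma,v)\le w$.
\item Widening $\sigma$ does not increase $\omega(\sigma,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) holds because $P\setminus\sigma\subseteq Q^+\cap Q^-$. Statement (iii) holds because widening $\sigma$ increases no index.

For (ii), it suffices to show that $P_{st}(i_{st})$ avoids $(\sigma')^t$ for all $s,t$. Suppose that a point $r$ of this prefix lies in $(\sigma')^t$, so that $r\in\sigma$. The last point $q$ of the prefix lies in $\sigma^s$, so $q\in\sigma'$. Consequently $\ip{q-r}{su}>0$ and $\ip{q-r}{-tv}>0$. By~\eqref{eq:cone} we get $\ip q{g_{st}}>\ip r{g_{st}}$, which contradicts the order of the prefix.
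\end{proof}

Adding a point to a convex hull creates at most two edges. So the hulls of all prefixes in the four orders have $O(n)$ distinct edges, which we call \emph{prefix edges}. (A segment counts as two edges with opposite outer normals.) The normals of the prefix edges, taken with both signs, cut the circle of directions into $O(n)$ \emph{cells}. Throughout a cell, each nonempty prefix has a fixed extreme point. We tabulate these points in $O(n^2)$ time, getting the entry for a prefix from the entry for the previous prefix by one comparison. After that, given four indices and a cell, the function $\omega(\sigma,\cdot)$ on that cell is available in $O(1)$ time.

\subsection{Sweeping and searching}

The following walk is standard.

\begin{lemma}\label{lem:trace}
Let $J$ be an interval of length less than $2\pi$. Suppose $J\times\mathbb R$ is subdivided by graphs of continuous functions on $J$ into a subdivision with $N$ edges, each a piece of a dual curve. Given $p\in P$ and a real $c$, the faces, edges and vertices met by the graph of $\gamma_p+c$ can be listed from left to right in $O(N)$ time.
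\end{lemma}
\begin{proof}
The graph meets an edge at most twice unless it contains the edge. Every face lies between a lower and an upper $\theta$-monotone chain. Keep one pointer on each chain of each face. Locate the starting point by brute force. Inside a face, advance the two pointers to the right until the exit is found. If the face is entered again, resume from where the pointers were left. At a vertex, scan the incident edges to see how to continue. No pointer moves left and no vertex is visited twice, so the total time is $O(N)$.
\end{proof}

For a \emph{pivot} $p\in P$, let
\[ \sigma(p,\theta,w)=\{z\mid 0\le\ip{z-p}{u(\theta)}\le w\}.\]
Let $I$ be the interval of those $\theta$ for which $u(\theta)$ lies in the closure of $C(\bx,\by)$.

\begin{lemma}\label{lem:sweep}
After $O(n^2)$ preprocessing of a frame, the following takes $O(n)$ time for any $p$ and $w$: partition $I$ into an ordered list of $O(n)$ points and open intervals on which the four indices of $\sigma(p,\theta,w)$ are constant, and report these indices.
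\end{lemma}
\begin{proof}
Fix $(s,t)$ and let $R_i=P\setminus P_{st}(i)$. The index $i_{+t}$ is the least $i$ with $h_{R_i}(u(\theta))\le\gamma_p(\theta)+w$. The index $i_{-t}$ is the least $i$ with $h_{R_i}(u(\theta+\pi))\le\gamma_p(\theta+\pi)$.

Build the subdivision formed by the graphs of $h_{R_{n-1}}\le\dots\le h_{R_0}$, over $I$ if $s=+$ and over $I+\pi$ if $s=-$. Its interior vertices correspond to edges of the nested hulls $\conv(R_i)$, so there are $O(n)$ of them. Each new graph adds $O(1)$ faces. Hence the subdivision has size $O(n)$, and it can be built incrementally in $O(n^2)$ time. Label each face, edge and vertex with the least $i$ whose graph is not above it, or with $n$ if there is none. Lemma~\ref{lem:trace} then yields $i_{st}$ as a function of $\theta$ in $O(n)$ time. Finally, merge the four lists.
\end{proof}

A predicate $\Pi(w)$ is \emph{monotone} if it stays true as $w$ grows. All our procedures inspect $w$ only through \emph{tests}, that is, algebraic conditions of constant size. They can therefore also be run infinitesimally below a given value. We call an evaluation of $\Pi(w)$ \emph{batched} if it takes $O(n\log n)$ time and its tests consist of one sorting of $O(n)$ directions and $O(1)$ batches of $O(n)$ non-adaptive tests.

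\begin{lemma}\label{lem:search}
Let $\Pi_1,\dots,\Pi_m$, with $m=O(n)$, be monotone predicates on $[0,\overline w)$. Suppose each $\Pi_j$ can be evaluated in $D_j$ time and also has a batched evaluation. Then the infimum of $\{\overline w\}\cup\{w\mid\text{some }\Pi_j(w)\text{ holds}\}$ can be computed in $O(\sum_jD_j+n\log^5n)$ expected time.
\end{lemma}
\begin{proof}
Examine the predicates in random order, keeping the least threshold found so far, initially $\overline w$. Evaluate each predicate infinitesimally below this value, and compute its threshold only if it is true there. For the $j$-th predicate examined, this happens with probability at most $1/j$. So $O(\log n)$ thresholds are computed in expectation.

A threshold is found by parametric search~\cite{Meg}. With a sorting network of depth $O(\log^2n)$, the batched evaluation has $O(\log^2n)$ rounds of $O(n)$ tests. A round has $O(n)$ critical values of $w$, among which we locate the threshold with $O(\log n)$ evaluations. The cost per threshold is $O(n\log^4n)$.
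\end{proof}

\section{Fixed angle of intersection}

In this section, $\beta$ is given and $w^*$ is the optimal width for the angle $\beta$.

\subsection{Decision algorithm}

We use two families of predicates, one for each alternative of Lemma~\ref{lem:frames}.

The first family handles outer two-strips. Let
\[ \tau(\theta,w)=\{z\mid h_P(u(\theta))-w\le\ip z{u(\theta)}\le h_P(u(\theta))\}.\]
An outer strip can be translated, without losing a point of $P$, until it has this form. So an outer two-strip of width $w$ exists if and only if
\begin{equation}\label{eq:outer}
 P\subset\tau(\theta,w)\cup\tau(\theta+\beta',w)
\end{equation}
for some $\theta$ and some $\beta'\in\{\beta,\beta+\pi\}$. Fix $\beta'$. Cut the range of $\theta$ into $O(n)$ closed intervals $J$ on which the extreme points of $P$ in the directions $\theta$ and $\theta+\beta'$ are fixed. Let $\Omega_J(w)$ say that~\eqref{eq:outer} holds for some $\theta\in J$. This predicate is monotone.

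\begin{lemma}\label{lem:omega}
After $O(n^2)$ preprocessing, $\Omega_J(w)$ can be evaluated in $D_J$ time for any $w$, where $\sum_JD_J=O(n^2)$.
\end{lemma}
\begin{proof}
Cut one copy of $\arr$ into slabs over the intervals $J$, and another into slabs over the intervals $J+\beta'$. The slabs have total size $O(n^2)$. Over $J$, the inner bounding line of $\tau(\theta,w)$ traces the graph of $\gamma_p-w$ for a fixed point $p$. Lemma~\ref{lem:trace} lists, in order, the directions at which this line passes through points of $P$, together with those points. Do the same for the second strip over $J+\beta'$. Merge the two lists and scan them, maintaining the number of uncovered points. The time is linear in the sizes of the two slabs.
\end{proof}

The second family has one predicate for each frame and each pivot $p$:
\[ \Pi_p(w):\qquad \omega\big(\sigma(p,\theta,w),\,u(\theta+\beta)\big)\le w\quad\text{for some }\theta\in I .\]
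It is monotone by Lemma~\ref{lem:indices}(iii). To evaluate it, refine the partition of Lemma~\ref{lem:sweep} at the $O(n)$ presorted values of $\theta$ at which $u(\theta+\beta)$ moves to another cell. On each piece, the indices and the cell are fixed, so the condition is a single test. Hence $\Pi_p(w)$ takes $O(n)$ time.

\begin{theorem}\label{thm:fdec}
Given $P$, $\beta$ and $w$, one can decide whether $w\ge w^*$, and if so find a two-strip of width $w$ with angle $\beta$, in $O(n^2)$ time and space.
\end{theorem}
\begin{proof}
Evaluate all the predicates, in $O(n^2)$ total time. A true predicate exhibits a two-strip of width $w$ with angle $\beta$, by~\eqref{eq:outer} or by Lemma~\ref{lem:indices}(i).

Conversely, take an optimal two-strip. Translate its first strip, without losing a point of $P$, until it equals $\sigma(p,\theta,w^*)$ for some $p\in P$. If the resulting two-strip is outer, then some $\Omega_J(w^*)$ holds. Otherwise its normals fit a frame by Lemma~\ref{lem:frames}, and $\Pi_p(w^*)$ holds for that frame by Lemma~\ref{lem:indices}(ii). By monotonicity, the same predicate holds for all $w\ge w^*$.
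\end{proof}

\subsection{Optimization algorithm}

Both families have batched evaluations. A first batch determines, for each point, the $O(1)$ directions at which it crosses or touches a bounding line of the rotating strip or strips, and its position between these directions. We then sort the directions. For $\Omega_J$, the sorted order determines the answer. For $\Pi_p$, we include the cell boundaries in the sorting and scan the result, keeping the points of $\sigma^+$ and $\sigma^-$ in four priority queues. This gives the indices on each piece without inspecting $w$ again. A last batch performs the tests on the pieces.

By the proof of Theorem~\ref{thm:fdec}, $w^*$ is the least value at which some predicate holds. We find it by Lemma~\ref{lem:search} with any $\overline w>\width(P)$. One more run of the decision algorithm produces the strips.

\begin{theorem}\label{thm:fixed}
For $n$ points and any $\beta\in[0,\pi/2]$, a two-line center whose lines make the angle $\beta$ can be computed in $O(n^2)$ expected time and $O(n^2)$ space.
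\end{theorem}

\section{Arbitrary orientations}

Now the orientations are free, and $w^*$ is the unconstrained optimum.

\subsection{Outer two-strips}

\begin{lemma}\label{lem:dp}
In $O(n^2)$ time one can compute a two-strip whose width $w_{\rm out}$ is at most the width of every outer two-strip.
\end{lemma}
\begin{proof}
For a face $F$ of $\arr$ and any $(\theta,c)\in F$, let $S(F)=\{q\in P\mid\gamma_q(\theta)>c\}$. The antipodal face $\overline F$, which contains $(\theta+\pi,-c)$, has $S(\overline F)=P\setminus S(F)$. Let $b(F)$ be the infimum of $h_P(u(\theta))-c$ over $(\theta,c)\in F$, except that $b(F)=0$ for the top face.

The infimum is attained on the upper boundary of $F$, and the point attaining it gives a strip of width $b(F)$ containing $S(F)$. Conversely, for each strip $\tau(\theta,w)$, the face $F$ just below the point $(\theta,h_P(u(\theta))-w)$ satisfies $S(F)=P\cap\tau(\theta,w)$ and $b(F)\le w$. To compute $b$, refine $\arr$ by vertical lines at the edge normals of $\conv(P)$ and minimize over each edge in $O(1)$ time.

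Across each edge of $\arr$, draw an arc from the face above to the face below. Along an arc, $S(\cdot)$ gains one point, so this graph is acyclic. We claim that $F'$ is reachable from $F$ whenever $S(F)\subseteq S(F')$. Indeed, represent generic points of the two faces by the affine functions $z\mapsto\ip z{u(\theta)}-c$, and interpolate linearly between them. This gives a path on the cylinder that avoids the vertices of $\arr$. Along it, the value at a point of $P$ can change sign only from negative to positive, which proves the claim.

Compute, in reverse topological order, the minimum $\widehat b(F)$ of $b$ over all faces reachable from $F$. Put
\[ w_{\rm out}=\min_F\max\{b(F),\widehat b(\overline F)\}.\]
This value is the width of a two-strip. An outer two-strip of width $w$ gives faces $F_1,F_2$ with $b(F_1),b(F_2)\le w$ and $S(\overline{F_1})\subseteq S(F_2)$. Hence $w_{\rm out}\le w$.
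\end{proof}

\subsection{Decision algorithm}

Fix a frame, and let $V$ be the arc of unit vectors in the closure of $C(\bx,-\by)$. The natural predicate for a pivot $p$ is now
\[ \Pi'_p(w):\qquad\omega\big(\sigma(p,\theta,w),v\big)\le w\quad\text{for some }\theta\in I\text{ and }v\in V.\]
It is monotone, but it asks for a search over $v$. We show that four candidates for $v$ suffice, apart from cases that can be handled separately.

For a prefix edge $e$, let $\tau(e,w)$ be the strip of width $w$ that is bounded by the line through $e$ and lies on the side opposite to the outer normal of $e$. Define the monotone predicate
\[ \Lambda_e(w):\qquad\width\big(P\setminus\tau(e,w)\big)\le w .\]
With $P$ presorted, a convex hull scan and rotating calipers evaluate it in $O(n)$ time.

Recall that $Q^t$ is a union of two prefixes. An edge of $\conv(Q^t)$ whose endpoints lie in a common one of the two is a prefix edge. We call any other edge a \emph{bridge}.

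\begin{lemma}\label{lem:bridge}
In $O(n^2)$ time one can tabulate, for each $t$ and each pair $(i_{+t},i_{-t})$, a direction $v^t\in V$ and its cell, such that the following holds. If $\conv(Q^t)$ has a bridge with outer normal $tv$, where $v$ is interior to $V$, then $v=v^t$.
\end{lemma}
\begin{proof}
We treat $t=+$. The other case follows by negating $\bx$ and $\by$. Write $Y_i=P_{++}(i)$ and $X_j=P_{-+}(j)$ for $i,j\ge1$; if a prefix is empty, there is no bridge. Parametrize $V$, up to length, by $v_\lambda=(1-\lambda)\bx-\lambda\by$, and let
\[ K_{ij}=\{\lambda\in(0,1]\mid h_{Y_i}(v_\lambda)>h_{X_j}(v_\lambda)\}.\]

Suppose that $a\in Y_i\setminus X_j$ satisfies $\ip a{v_\lambda}\ge h_{X_j}(v_\lambda)$. For each $b\in X_j$ we have $\ip{a-b}{v_\lambda}\ge0$. We also have $\ip{a-b}\bx\ge0$, since $X_j$ consists of the points with the smallest values of $\ip\cdot\bx$. These two numbers are not both zero, as $a\ne b$. For $0<\lambda'<\lambda$, the vector $v_{\lambda'}$ is a positive combination of $v_\lambda$ and $\bx$. Hence $(0,\lambda)\subseteq K_{ij}$.

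This has two consequences. First, it applies to every $\lambda\in K_{ij}$, so $K_{ij}$ is an initial segment of $(0,1]$. Second, it applies when $v_\lambda$ is the normal of a bridge. In that case $\lambda\notin K_{ij}$, so $\lambda=\sup K_{ij}$. We therefore store the direction at $\sup K_{ij}$, where $\sup\emptyset=0$.

For fixed $i$, the segment $K_{ij}$ shrinks as $j$ grows. Both support functions are linear in $\lambda$ on a cell, and are available from the table of extreme points. So one monotone scan over the cells finds $\sup K_{ij}$ for all $j$ in $O(n)$ time.
\end{proof}

Let $B_p(w)$ be the predicate $\Pi'_p(w)$ with $v$ restricted to the two endpoints of $V$ and the two directions $v^+,v^-$ stored for the indices of $\sigma(p,\theta,w)$. Given the indices, the four values of $\omega$ are found in $O(1)$ time. By Lemma~\ref{lem:sweep}, $B_p(w)$ can be evaluated in $O(n)$ time.

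\begin{lemma}\label{lem:four}
$B_p(w)$ implies $\Pi'_p(w)$. Conversely, $\Pi'_p(w)$ implies that $B_p(w)$ holds or that $\Lambda_e(w)$ holds for some prefix edge $e$.
\end{lemma}
\begin{proof}
The first statement is immediate. For the second, let $\sigma=\sigma(p,\theta,w)$ witness $\Pi'_p(w)$. If $P\subset\sigma$, then $B_p(w)$ holds. Otherwise $\omega(\sigma,\cdot)$ is nonnegative on $V$. As a function of the angle of $v$, it is piecewise sinusoidal, and a nonnegative piece of a sinusoid is concave. So its minimum is attained at an endpoint of $V$, or at an interior $v$ such that $tv$ is the outer normal of an edge $e$ of $\conv(Q^t)$ for some $t$.

In the case of an endpoint or a bridge, $B_p(w)$ holds by Lemma~\ref{lem:bridge}. If $e$ is a prefix edge, then the strip of Lemma~\ref{lem:indices}(i) is contained in $\tau(e,w)$. Thus $P\setminus\tau(e,w)\subset\sigma$, and $\Lambda_e(w)$ holds.
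\end{proof}

\begin{theorem}\label{thm:gdec}
Given $P$ and $w$, one can decide whether $w\ge w^*$, and if so find a two-strip of width $w$, in $O(n^2)$ time and space.
\end{theorem}
\begin{proof}
Answer yes if $w\ge w_{\rm out}$, or if some $\Lambda_e(w)$ or $B_p(w)$ holds in some frame. There are $O(n)$ predicates, each taking $O(n)$ time. Every positive answer exhibits a two-strip of width $w$.

Conversely, let $w\ge w^*$. As before, take an optimal two-strip whose first strip is $\sigma(p,\theta,w^*)$. If it is outer, then $w_{\rm out}\le w$. Otherwise Lemmas~\ref{lem:frames} and~\ref{lem:indices} show that $\Pi'_p(w)$ holds in some frame, and Lemma~\ref{lem:four} applies.
\end{proof}

\subsection{Optimization algorithm}

We apply Lemma~\ref{lem:search} twice. The first application is to the predicates $\Lambda_e$ of all frames, with $\overline w=w_{\rm out}$. Their evaluation is batched: one batch identifies $P\setminus\tau(e,w)$, and one test compares its width with $w$. Call the result $w_1$.

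On $[0,w_1)$ all the $\Lambda_e$ are false. By Lemma~\ref{lem:four}, each $B_p$ agrees there with $\Pi'_p$ and is therefore monotone. It has a batched evaluation of the same form as that of $\Pi_p$. The second application is to the predicates $B_p$, with $\overline w=w_1$. By the proof of Theorem~\ref{thm:gdec}, it returns $w^*$.

For a deterministic algorithm, we instead insert Theorem~\ref{thm:gdec} into the $O(n^2\log n+D\log n)$ conversion of Glozman et al.~\cite{GKS}.

\begin{theorem}\label{thm:general}
A two-line center of $n$ points in the plane can be computed in $O(n^2)$ expected time and $O(n^2)$ space. It can be computed deterministically in $O(n^2\log n)$ time.
\end{theorem}

\section{Lower bounds}

\subsection{Fixed angle of intersection}

Let $k\ge4$ be a constant. The \emph{$k$-AP Hypothesis}~\cite{DFG,Fis} states that, for every $\delta>0$, no $O(N^{2-\delta})$-time algorithm decides whether a set $A\subseteq\{1,\dots,N\}$ contains a \emph{progression} $a,a+d,\dots,a+(k-1)d$ with $d\ge1$. After doubling $A$ and $N$, we may assume that every progression in $A$ has $2\le d\le N-1$.

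We place $k$ tiny walls near the origin, with holes at the elements of $A$. Two convex chains, one above and one below, force a gap between the two strips. The chains are shaped so that, for each $d$, the gap slides across the walls while its slope stays almost constant. Set
\[ \eps=\frac1{1000kN^2},\qquad\Delta=\eps^2,\qquad\lambda=\frac{\eps\Delta^2}2,\qquad\psi=2N\eps,\qquad H=N-\frac34 .\]
For $r\in\{0,\psi\}$, let $G_r(m)$ be the convex piecewise linear function that has breakpoints at $m=\Delta(d+r)$ for $d=1,\dots,N$, equals $1+m^2/2$ at these breakpoints, and has slopes $-2$ and $2$ on its unbounded pieces. The set $P$ consists of:
\begin{itemize}
\item a \emph{top point} $(-\mu,\nu)$ for each linear piece $\mu m+\nu$ of $G_0-\lambda H$;
\item a \emph{bottom point} $(\mu,-\nu)$ for each linear piece $\mu m+\nu$ of $G_\psi-\lambda H$;
\item a \emph{wall point} $(j\lambda/\Delta,\,i\lambda)$ for all integers $0\le j<k$ and $|i|\le(k+4)N$ with $i\notin A$.
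\end{itemize}
There are $\Theta(N)$ points, with rational coordinates of $O(\log N)$ bits. All points have $|x|\le2$. The top, bottom and wall points have $y$ within $0.01$ of $1$, $-1$ and $0$, respectively. In particular, the diameter of $P$ is at most~$5$.

\begin{lemma}\label{lem:ap}
If $A$ contains a progression, then two parallel strips of width $1$ cover $P$. If two parallel strips of width $1+\lambda/100$ cover $P$, then $A$ contains a progression.
\end{lemma}
\begin{proof}
Let $1\le w\le1+\lambda/100$, and consider a slope $m=\Delta s$. The \emph{level} of a point $(x,y)$ is $(y-mx)/\lambda$, so the wall point with parameters $i,j$ has level $i-js$. A strip of slope $m$ and width $w$ covers an interval of levels of length $W=w\sqrt{1+m^2}/\lambda$. Put
\[ \varphi_r=G_r(m)/\lambda-W,\qquad U=\varphi_0-H,\qquad L=H-\varphi_\psi .\]
The highest level of a top point is $U+W$, and the lowest level of a bottom point is $L-W$. Hence, if two such strips cover $P$, no point has its level in the open interval $(L,U)$.

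Let $\rho$ be the distance from $s-r$ to $\{1,\dots,N\}$. We claim that
\begin{align}
 \varphi_r&\ge(\rho/\eps)\big(1-\min\{\rho,\tfrac12\}\big)-0.02&&\text{for all }s,\label{eq:lo}\\
 \varphi_r&\le\rho/\eps+0.01&&\text{if }s-r\in[1,N].\label{eq:hi}
\end{align}
If $s-r\in[1,N]$, both follow from
\[ G_r(m)-\Big(1+\frac{m^2}2\Big)=\frac{\lambda\rho(1-\rho)}\eps,\qquad 0\le1+\frac{m^2}2-\sqrt{1+m^2}\le\frac{m^4}8\le0.01\lambda,\]
and $0\le(w-1)\sqrt{1+m^2}\le0.02\lambda$. Beyond the extreme breakpoints, $G_r$ grows at rate $2$ in $m$, whereas $w\sqrt{1+m^2}$ changes at rate at most $3/2$. There $\varphi_r\ge\Delta\rho/(2\lambda)-0.02\ge\rho/\eps-0.02$, which proves the claim.

Suppose $A$ contains a progression with first term $a$ and difference $d$. Take $w=1$ and $s=d+\eps t$, where $t=a+N\le2N$. By~\eqref{eq:hi}, $\varphi_0\le t+0.01$ and $\varphi_\psi\le2N-t+0.01$. Thus $U\le a+0.76$ and $L\ge a-0.76$. A wall point has $i\ne a+jd$, so its level $i-jd-j\eps t$ is at distance at least $0.99$ from $a$. The two strips covering the levels $[U,U+W]$ and $[L-W,L]$ therefore contain all wall points. The first contains all top points, since these have $y-mx>1/2$, and likewise the second contains all bottom points.

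Conversely, suppose two parallel strips of width $w=1+\lambda/100$ cover $P$. They are not vertical, as $P$ has points with $x=-2$, $0$ and $2$. The origin is a wall point of level $0$, so $U\le0$ or $L\ge0$. That is, $\varphi_r\le H$ for some $r$, and~\eqref{eq:lo} gives $\rho\le2N\eps$ for this $r$. Hence $s=d+\eps t$ with $d\in\{1,\dots,N\}$ and $|t|\le4N$. Using~\eqref{eq:lo} for both values of $r$, and $36N^2\eps\le0.01$, we obtain $\varphi_0\ge t-0.03$ and $\varphi_\psi\ge2N-t-0.03$. With $c=t-N$, this means
\[ L\le c-0.72\qquad\text{and}\qquad U\ge c+0.72 .\]
Let $a$ be an integer nearest to $c$. For $0\le j<k$, we have $|a+jd|\le(k+4)N$. A wall point with $i=a+jd$ would have level $a-j\eps t$, which is within $0.51$ of $c$ and so lies in $(L,U)$. This point is therefore absent, that is, $a+jd\in A$ for all $j$.
\end{proof}

Rotating a direction by $\beta$ changes the width of any subset of $P$ in that direction by at most $5\beta$. So the optimal widths for the angles $0$ and $\beta$ differ by at most $5\beta$. If $\beta\le\lambda/1000$, Lemma~\ref{lem:ap} shows that $A$ contains a progression exactly when the optimal width for $\beta$ is at most $1+\lambda/200$. Since $\lambda=\Theta(N^{-10})$, we obtain the following.

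\begin{theorem}\label{thm:ap}
Suppose the $k$-AP Hypothesis holds for some $k\ge4$. Then, for every $\delta>0$, the fixed-angle two-line center problem has no $O(n^{2-\delta})$-time algorithm. This remains true for $\beta=0$, and for any prescribed angles $\beta=\beta(n)\le n^{-11}$.
\end{theorem}

\subsection{Arbitrary orientations}

An instance of 3SUM consists of sets $S_1,S_2,S_3$, each of $n$ integers in $[-R,R]$. It asks for $z_k\in S_k$ with $z_1+z_2+z_3=0$. We force the two strips to cross, and encode the three sets at three corners of their intersection.

Use the oblique coordinates $X=\ip zu$ and $Y=\ip zv$, where $u=(1,0)$ and $v=(-\frac35,\frac45)$. For large integer constants $C_1\ll C_2\ll C_3$, set
\[ \eps=1/(C_3R^2),\qquad\rho=C_1\eps R,\qquad M=C_2R,\qquad w=1+\eps/20 .\]
Let $c_1=(0,0)$, $c_2=(0,1)$ and $c_3=(1,0)$ be corners of the unit square in these coordinates. Give them the weights $(\mu_1,\mu_2,\mu_3)=(2,3,5)$ and $(\mu'_1,\mu'_2,\mu'_3)=(2,5,3)$. The point with \emph{offsets} $(a,a')$ at $c_k$ is obtained by moving $c_k$ outward from the square by $a$ in $X$ and by $a'$ in $Y$. The set $P$ consists of:
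\begin{itemize}
\item four \emph{arms} of two points each, namely $\{\rho,1-\rho\}\times\{\pm100\}$ and $\{\pm100\}\times\{\rho,1-\rho\}$;
\item for each $k$, writing $S_k=\{s_1<\dots<s_n\}$, $s_0=-M$ and $s_{n+1}=M$, the points $q_0,\dots,q_n$ at $c_k$, where $q_i$ has offsets $(\eps s_{i+1}/\mu_k,\,-\eps s_i/\mu'_k)$. These points form the \emph{core}.
\end{itemize}

\begin{lemma}\label{lem:3sum}
$P$ has a two-strip of width $w$ if and only if the 3SUM instance has a solution.
\end{lemma}
\begin{proof}
Since $v+\frac35u$ is orthogonal to $u$ and has length $\frac45$, a strip of width $w$ whose normal is not orthogonal to $u$ can be written as
\[ \sigma_1=\{\xi\le X+\tau(Y+\tfrac35X)\le\xi+W\},\qquad W=w\sqrt{1+\tfrac{16}{25}\tau^2}.\]
Its \emph{margins} at the three corners are $e_1=-\xi$, $e_2=\tau-\xi$ and $e_3=\xi+W-1-\frac35\tau$. Exchanging $X$ and $Y$, which exchanges $c_2$ and $c_3$, gives a strip $\sigma_2$ with parameters $\xi',\tau',W'$ and margins $e'_k$. We have
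\begin{equation}\label{eq:margins}
 \textstyle\sum_k\mu_ke_k=5(W-1)\qquad\text{and}\qquad\sum_k\mu'_ke'_k=5(W'-1).
\end{equation}
Suppose $\xi,\tau,\xi',\tau'=O(\rho)$. Then, for some $\zeta=O(\eps^2M^2)$, which is below $\eps/1000$ for large $C_3$, both right-hand sides lie in $[\eps/4,\eps/4+\zeta]$. Moreover, a core point with offsets $(a,a')$ at $c_k$ lies in $\sigma_1$ if $a\le e_k-\zeta$, and outside $\sigma_1$ if $a>e_k+\zeta$. The same holds for $\sigma_2$ with $a'$ and $e'_k$.

Let $z_1+z_2+z_3=0$ be a solution. Choose $\xi$ and $\tau$ so that $\mu_ke_k=\eps z_k+\eps/12$ for $k=1,2$. By~\eqref{eq:margins}, $\mu_3e_3\ge\eps z_3+\eps/12$. Similarly, choose $\sigma_2$ with $\mu'_ke'_k\ge-\eps z_k+\eps/12$ for all $k$. The four parameters are $O(\eps R)$ with an absolute constant, so the arms are covered when $C_1$ is large. At $c_k$, the point $q_i$ lies in $\sigma_1$ if $s_{i+1}\le z_k$. Otherwise $s_i\ge z_k$, and it lies in $\sigma_2$.

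Conversely, take a two-strip of width $w$. Call the core and the four arms \emph{sites}, with centers $(0,0)$, $(\pm100,0)$ and $(0,\pm100)$. Write the unit normal of one of the strips as $bu+b'v$, and let $m=\max\{|b|,|b'|\}\ge1/2$. The function $bX+b'Y$ varies by at most $4m$ on the strip, and by at most $4m$ between a point and the center of its site. So its values at the centers of the sites met by the strip differ by at most $12m$. If three of these centers were not collinear, both $100|b|$ and $100|b'|$ would be at most $18m$, which is impossible.

One of the strips meets at least three of the five sites. It therefore meets exactly the core and two opposite arms. The other strip contains the remaining two arms and can meet no third arm. Thus each strip contains a pair of opposite arms. We may write them as $\sigma_1$ and $\sigma_2$ above, where $\sigma_1$ contains the arms with $Y=\pm100$. Comparing diagonally opposite points of these arms gives
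\[ 1-2\rho+199|\tau|\le W\le w+2|\tau| .\]
Hence $\tau=O(\rho)$, and then $\xi=O(\rho)$. The same holds for $\sigma_2$. For large $C_2$, all margins are at most $\eps M/10$ in absolute value.

At $c_k$, it follows that $q_n\notin\sigma_1$ and $q_0\notin\sigma_2$. Let $q_i$ be the first of these points outside $\sigma_1$. Then $q_i\in\sigma_2$, so $i\ge1$ and $q_{i-1}\in\sigma_1$. The element $z_k=s_i$ of $S_k$ thus satisfies $\eps z_k\le\mu_ke_k+5\zeta$ and $-\eps z_k\le\mu'_ke'_k+5\zeta$. Summing over $k$ and using~\eqref{eq:margins}, we get $|z_1+z_2+z_3|<1$. As the $z_k$ are integers, their sum is zero.
\end{proof}

The set $P$ has $O(n)$ points with rational coordinates of $O(\log R)$ bits, and it is built in $O(n\log n)$ time. This proves our last result.

\begin{theorem}\label{thm:3sum}
If the unconstrained two-line center problem can be solved in $O(n^c)$ time for some $c>1$, then so can integer 3SUM.
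\end{theorem}

\end{document}
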